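\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bydef}{\stackrel{\mbox{\tiny\textnormal{def}}}{=}}

\title{Localized patterns of every dihedral symmetry\\ in the planar Swift-Hohenberg PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

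\begin{document}
\maketitle

\begin{abstract}
In this article, we construct localized solutions of the planar quadratic-cubic Swift-Hohenberg PDE whose symmetry group is exactly $D_j$, for every $j\ge2$. Blanco and Cadiot obtained $D_j$-symmetric solutions for seven values of $j$, each at one parameter value, by computer-assisted proofs. We first prove, without a computer, that $D_j$ patterns bifurcate from the Turing instability. This holds for all nonlinear coefficients with a nonzero quadratic term if $j$ is divisible by $2$, $3$ or $5$, and for all but finitely many values of one coefficient ratio otherwise. In particular, it establishes the emergence of localized hexagon patches. We then prove that a single nondegenerate, reflection symmetric localized solution generates infinitely many $D_j$ patterns for every $j\geq 2$. By a spectral result of Cadiot, this applies at the parameters of the $D_6$ pattern of Blanco and Cadiot.
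\end{abstract}

\section{Introduction}

In this paper, we study which dihedral groups occur as the symmetry group of a localized stationary pattern in the planar Swift-Hohenberg PDE (SH). The stationary equation reads
\begin{equation}\label{eq:SH}
\mathbb F(u)\bydef\mathbb Lu+\mathbb G(u)=0 \ \text{ on }\R^2,\qquad \mathbb L\bydef(1+\Delta)^2+\mu,\qquad \mathbb G(u)\bydef\nu_1u^2+\nu_2u^3,
\end{equation}
with $\mu>0$ and $\nu_1,\nu_2\in\R$. The trivial state undergoes a Turing instability at $\mu=0$. A \emph{localized solution} is a nonzero real solution $u\in H^2(\R^2)$. Such a solution is smooth and decays exponentially. We write $\Sym(u)$ for the group of all isometries of the plane preserving $u$, and $D_j$ for the group generated by the rotation of angle $\frac{2\pi}j$ and the reflection $x_2\mapsto-x_2$. We call $u$ a \emph{$D_j$ pattern} if $\Sym(u)=D_j$. This asks for more than $D_j$-invariance, which a radial solution has for every $j$.

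Radial solutions near $\mu=0$ were constructed in \cite{LS,MS}. Non-radial patterns have been computed extensively, notably hexagon patches in \cite{LSAC}. Hill, Bramburger and Lloyd \cite{HBL1,HBL2} proved that dihedral patterns bifurcate from $\mu=0$ in finite Galerkin truncations in the angle, and Hill and Lloyd \cite{HL} derived formal amplitude equations for them. To our knowledge, the bifurcation has remained open for the PDE itself, even for hexagons (see the survey \cite{BHL}). It is known when a spatial heterogeneity is added \cite{HLT}. For the same linear operator and a pure power nonlinearity, Lenzmann and Weth \cite{LW} showed that ground states can be non-radial when $\mu$ is small.

Away from $\mu=0$, the available existence proofs for non-radial solutions of the quadratic-cubic equation are computer-assisted, and concern $(\nu_1,\nu_2)=(-1.6,1)$. Cadiot, Lessard and Nave \cite{CLN} validated three solutions, and Cadiot \cite{C} studied the spectrum at two of them. Blanco and Cadiot \cite{BC}, whose work is our starting point, developed a Newton-Kantorovich method that also validates symmetry. They obtained a $D_j$-symmetric solution for each $j\in\{2,4,5,6,8,10,12\}$, each at one value of $\mu\in[0.2,0.32]$. Recently, Xie, Wu and Xie \cite{XWX} continued a branch of $D_6$-symmetric solutions through two folds. In this approach each new group requires a new computation.

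We prove two results, each of which treats all $j\ge2$.
\begin{itemize}
\item \textbf{Near the instability} (Theorem \ref{th:main}). Let $\nu_1\neq0$ and $\nu_2\in\R$. For all sufficiently small $\mu>0$, there is a $D_j$ pattern of amplitude $O(\mu)$. There is no further hypothesis if $j$ is divisible by $2$, $3$ or $5$, which includes all the groups in \cite{BC}. For each remaining $j$ we exclude at most finitely many values of $\nu_2/\nu_1^2$, namely the roots in $(0,2)$ of an explicit polynomial.
\item \textbf{Away from the instability} (Theorem \ref{th:glue}). If \eqref{eq:SH} has one nondegenerate localized solution with a reflection symmetry, then it has infinitely many $D_j$ patterns for every $j\ge2$. Together with \cite{C}, this gives all dihedral groups simultaneously on a neighborhood of $(\mu,\nu_1,\nu_2)=(0.32,-1.6,1)$, where \cite{BC} gives $D_6$ (Corollary \ref{cor:BC}).
\end{itemize}
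Only Corollary \ref{cor:BC} uses a computer-assisted result.

The solutions of Theorem \ref{th:main} are superpositions of rotated hexagon patches. Their envelopes are ground states of the quadratic part of the classical hexagon amplitude equations \cite{Hoyle}. We do not know whether these ground states are nondegenerate, so we argue variationally. The main difficulty is that the obvious superposition has too much symmetry: five concentric hexagon patches give $D_{30}$ rather than $D_5$. We remove the extra symmetry in three ways. If $\gcd(j,6)>1$, we center the pattern at a suitable point of the hexagonal lattice. If $\gcd(j,6)=1$ and the patches repel, we trap them far apart. If they attract, we lock their phases with a resonance between $p$ waves, where $p$ is the least prime factor of $j$.

Several ideas are borrowed. Variational passages from an envelope equation to fully localized waves appear in \cite{BGW}. We use concentration-compactness \cite{Lions}, and penalization near a set of ground states in the spirit of \cite{dPF,BJ}. The locking of phases by a pentagon resonance is familiar from the Landau theory of quasicrystals \cite{Bak}. Binding pulses by their oscillatory tails is also classical \cite{AGLR,ZM}. Our addition on that point is that the interaction of mirror images never vanishes, so that no hypothesis on the tails is needed.

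\subsection{Notations and scaling}

We identify $\R^2$ with $\mathbb C$, and set $e_1=1$, $k^\perp=ik$ and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. We denote by $R_\theta$ the rotation of angle $\theta$ and by $\Z_n$ the group generated by $R_{2\pi/n}$. Isometries act by $hu=u\circ h^{-1}$. We write $\cG=D_j$, and a subscript $\cG$ on a space selects its invariant elements. Localized solutions are critical points of
\[
E(u)\bydef\int\tfrac12|(1+\Delta)u|^2+\tfrac\mu2u^2+\tfrac{\nu_1}3u^3+\tfrac{\nu_2}4u^4 .
\]
Every element of $\Sym(u)$ fixes the center of mass of $u^2$. Hence, for $j\ge2$, a $\cG$-invariant localized solution is a $D_j$ pattern unless it is invariant under some $R_\theta\notin\Z_j$.

When $\nu_1\ne0$ we set
\[
\eps\bydef\sqrt\mu,\qquad\lambda\bydef\frac1\eps,\qquad\gamma\bydef\frac{\nu_2}{\nu_1^2},\qquad u(x)=-\frac\mu{\nu_1}w(X),\qquad X=\eps x .
\]
Then \eqref{eq:SH} becomes $\mathbb L_\eps w=w^2-\gamma\mu w^3$, where $\mathbb L_\eps$ has symbol $l(\xi)\bydef1+\eps^{-2}(1-\eps^2|\xi|^2)^2$. Moreover $E(u)=\mu^2\nu_1^{-2}J(w)$, where
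\[
J(w)\bydef\frac12\|w\|_\eps^2-\frac13T(w,w,w)+\frac{\gamma\mu}4\int w^4,\qquad\|w\|_\eps^2\bydef\int w\,\mathbb L_\eps w,\qquad T(w_1,w_2,w_3)\bydef\int w_1w_2w_3 .
\]
In estimates on $w$, the constants may depend on $j$ and $\gamma$ but not on $\eps$.

Section \ref{sec:amp} introduces the amplitudes and the basic estimates. Section \ref{sec:cases} describes the three cases and solves a minimization problem for each. Section \ref{sec:exp} expands the energy at the minimizers, and Section \ref{sec:proofs} contains the existence theorems. The lemmas of Section \ref{sec:amp} are proven in the appendices.

\section{Symmetric amplitudes}\label{sec:amp}

Let $j\ge1$, $j_0\bydef\gcd(j,6)$ and $N\bydef\operatorname{lcm}(j,6)$. A \emph{star} is a set of six unit vectors invariant under $R_{\pi/3}$. Three unit vectors with zero sum always lie in one star. Two stars are invariant under conjugation, namely $\{e^{i\pi n/3}\}$ and $\{ie^{i\pi n/3}\}$. Let $\Lambda_0$ be one of them and let $\Lambda\bydef\cG\Lambda_0$. Then $\Lambda$ is a rotated copy of the $N$-th roots of unity. It consists of $j/j_0$ stars, and the stabilizer of $\Lambda_0$ in $\cG$ is $\mathcal H\bydef D_{j_0}$. We set $k^\pm\bydef R_{\pm\pi/3}k$, so that $k=k^++k^-$.

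Let $\cA$ be the real Hilbert space of families $A=(A_k)_{k\in\Lambda}$ of complex functions on $\R^2$ with $A_{-k}=\overline{A_k}$ and finite norm, where
\[
\|A\|^2\bydef\sum_{k\in\Lambda}\int|A_k|^2+4|k\cdot\nabla A_k|^2,\qquad T_0(A,B,C)\bydef\sum_{k_1+k_2+k_3=0}\int A_{k_1}B_{k_2}C_{k_3}.
\]
The group acts by $(hA)_{hk}=A_k\circ h^{-1}$. We abbreviate $T_0(A)=T_0(A,A,A)$ and let $S$ be the supremum of $T_0(A)/\|A\|^3$ on $\cA_\cG\setminus\{0\}$. The set $\cM$ of \emph{ground states} consists of the maximizers normalized by $\|A\|^2=T_0(A)=S^{-2}$. By symmetric criticality, they solve
\begin{equation}\label{eq:amp}
A_k-4(k\cdot\nabla)^2A_k=2A_{k^+}A_{k^-},\qquad k\in\Lambda .
\end{equation}
We denote by $\cM^+$ the set of nonnegative ground states.

A \emph{character} is a $\cG$-invariant map $\chi$ from $\Lambda$ to the unit circle with $\chi_{-k}=\overline{\chi_k}$ and $\chi_k=\chi_{k^+}\chi_{k^-}$. These relations give
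\begin{equation}\label{eq:char}
\chi^2=1\ \text{ if $\chi|_{\Lambda_0}$ is $R_\pi$-invariant},\qquad\chi^3=1\ \text{ if $\chi|_{\Lambda_0}$ is $R_{2\pi/3}$-invariant}.
\end{equation}
In particular, there are finitely many characters if $j_0>1$.

If $j_0=1$, let $m:\Lambda\to\{0,\pm1,\pm2\}$ be the $\cG$-invariant function given on $\Lambda_0$ by $m_k=2k\cdot e_1$ for the first choice of star and by $m_k=\frac2{\sqrt3}k\cdot e_1$ for the second. It is linear on each star, and the characters are exactly the maps $e^{i\phi m}$ with $\phi\in\R$. In this case we also define $\tau_t:\cA_\cG\to\cA_\cG$, for $t\in\R$, by translating the amplitudes of the star $R_{2\pi n/j}\Lambda_0$ by the vector $te^{2\pi in/j}$.

\begin{lemma}\label{lem:ground}
\textup{(i)} The form $T_0$ is bounded on $\cA$. If $B_n\rightharpoonup0$ and $C_n$ is bounded, then $T_0(A,B_n,C_n)\to0$ for each $A\in\cA$.

\textup{(ii)} The set $\cM^+$ is nonempty and its elements are positive almost everywhere. It is compact if $j_0>1$. If $j_0=1$, then $\cM^+=\bigcup_t\tau_t\cM_0$ for a compact set $\cM_0$.

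\textup{(iii)} The ground states are exactly the products $\chi A$ with $\chi$ a character and $A\in\cM^+$.
\end{lemma}

Now let $j_0=1$ and $j\ge5$. Distinct stars do not interact in \eqref{eq:amp}. We will see that they interact at order $\mu$ through
\[
I(A)\bydef\frac34\sum_{k,k'}\big(\gamma-\Gamma(\alpha_{kk'})\big)\int|A_k|^2|A_{k'}|^2,\qquad\Gamma(\alpha)\bydef\frac23\Big(1+\frac1{(1+2\cos\alpha)^2}+\frac1{(1-2\cos\alpha)^2}\Big).
\]
Here the sum runs over ordered pairs lying in different stars, and $\alpha_{kk'}$ is the angle between $k$ and $k'$. Let $\beta$ be the least angle between an element of $\Lambda_0$ and the vector $e^{2\pi i/j}-1$.

\begin{lemma}\label{lem:sign}
As $|t|\to\infty$, $I(\tau_tA)\to0$ uniformly for $A\in\cM_0$. If $\gamma\ne\Gamma(2\beta)$, there is $t_0>0$ such that $I(\tau_tA)$ has the strict sign of $\gamma-\Gamma(2\beta)$ for all $|t|\ge t_0$ and $A\in\cM_0$.
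\end{lemma}

Both lemmas are proven in Appendix \ref{app:amp}. The two choices of $\Lambda_0$ give $\beta=\beta_j$ and $\beta=\frac\pi6-\beta_j$, in some order, where $\beta_j\bydef\dist(\frac\pi j,\frac\pi6\Z)\in(0,\frac\pi{12})$. The function $\Gamma$ increases on $(0,\frac\pi3)$ and $\Gamma(\frac\pi6)=2$. Hence
\begin{equation}\label{eq:gammaj}
\gamma_j\bydef\Gamma(2\beta_j)<2<\Gamma(\tfrac\pi3-2\beta_j).
\end{equation}

\subsection{From amplitudes to functions on the plane}

Let $\delta(\xi)\bydef\dist(\xi,\lambda\Lambda)$ and $\delta_0(\xi)\bydef\big||\xi|-\lambda\big|$, and note that $l\ge1+\delta_0^2$. Let $\pi^R$ be the Fourier projection on $\{\delta\le R\}$ and let $\pi_R\bydef1-\pi^R$. Set $\rho\bydef\eps^{-1/3}$. We write $A^\rho$ for the family obtained by restricting each $\hat A_k$ to $\{|\xi|\le\rho\}$, and define $\iota:\cA_\cG\to H^2_\cG$ by
\[
\iota A\bydef\sum_{k\in\Lambda}A_k^\rho(X)e^{i\lambda k\cdot X}.
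\]
Since $l(\lambda k+\xi)=1+(2k\cdot\xi+\eps|\xi|^2)^2$ and $\rho\ll\lambda$, for small $\eps$ we have
\begin{equation}\label{eq:iota}
(\iota A,\iota B)_\eps=(A^\rho,B^\rho)_{\cA}+O(\eps^{1/3})\|A^\rho\|\|B^\rho\|,\qquad T(\iota A,\iota B,\iota C)=T_0(A^\rho,B^\rho,C^\rho).
\end{equation}
The next lemma, proven in Appendix \ref{app:tri}, controls the nonlinear terms on the whole space.

\begin{lemma}\label{lem:tri}
For small $\eps$ and all $R\ge1$,
\begin{align}
\|\hat w\|_1&\le C\eps^{-1/2}\|w\|_\eps,\qquad\text{and hence}\qquad\mu\|w^3\|_2\le C\eps\|w\|_\eps^3,\label{eq:sup}\\
|T(w_1,w_2,w_3)|&\le C\|w_1\|_\eps\|w_2\|_\eps\big(\|w_3\|_2+\eps^{1/2}\|w_3\|_\eps\big),\label{eq:tri}\\
|T(\pi^Rw_1,\pi_{2R}w_2,w_3)|&\le C(R^{-1}+\eps^{1/2})\|w_1\|_\eps\|w_2\|_\eps\|w_3\|_\eps.\label{eq:sep}
\end{align}
\end{lemma}

\subsection{Polygons of localized solutions}

Given a function $U$ which is even in its second variable, we define the $\cG$-invariant function
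\begin{equation}\label{eq:polygon}
U_{[t]}\bydef\sum_{n=0}^{j-1}R_{2\pi n/j}\big(U(\cdot-te_1)\big).
\end{equation}
In the following lemma, proven in Appendix \ref{app:tail}, $\mu>0$ is fixed and arbitrary.

\begin{lemma}\label{lem:tail}
Write $\sqrt{1+i\sqrt\mu}=\kappa_1+i\kappa_2$ with $\kappa_1,\kappa_2>0$. Every localized solution $U$ is $O(e^{-a|x|})$ for each $a<\kappa_2$. Suppose that $U$ is even in $x_2$, that $j\ge2$, and let $d=2t\sin\frac\pi j$. Then there are an integer $n\ge0$ and $c\in\mathbb C\setminus\{0\}$ such that, as $t\to\infty$,
\[
\|\mathbb F(U_{[t]})\|_2^2=O(e^{-\frac54\kappa_2d}),\qquad E(U_{[t]})=jE(U)+d^{-n-\frac12}e^{-\kappa_2d}\big(\re(ce^{i\kappa_1d})+o(1)\big).
\]
\end{lemma}

\section{Three cases and a common minimization problem}\label{sec:cases}

In each case we choose a closed set $\cK\subset\cM$ of ground states and a penalty $\Pi\ge0$. We then minimize near $\iota\cK$. We also need the \emph{auxiliary case} $j=1$, for which we take either star, $\cK=\cM$ and $\Pi=0$.

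\subsection{Case 1: $j$ is divisible by $2$ or $3$}

Take $\Lambda_0=\{e^{i\pi n/3}\}$ and define a character $\chi$ by its values on $\Lambda_0$.
\begin{itemize}
\item If $j_0=6$, let $\chi=1$.
\item If $j_0=3$, let $\chi_k=e^{(-1)^n2\pi i/3}$ for $k=e^{i\pi n/3}$.
\item If $j_0=2$, let $\chi_{\pm1}=1$, and $\chi_k=-1$ on the other four vectors.
\end{itemize}
Each time, the stabilizer of $\chi|_{\Lambda_0}$ in $\Z_6$ is exactly $\Z_{j_0}$. We set $\cK\bydef\chi\cM^+$ and $\Pi\bydef0$. By Lemma \ref{lem:ground}, $\cK$ is compact and lies at positive distance from the rest of $\cM$.

\subsection{Case 2: $j\geq5$ is coprime to $6$ and $\gamma>\gamma_j$}

We first introduce a complex number which records both the phase and the position of the patches. Fix $k_0\in\Lambda_0$ with $m_{k_0}=1$, and a nonzero Schwartz function $\psi\ge0$ with $\hat\psi$ supported in the unit disc. Let
\[
\zeta(w)\bydef\frac1{\|\pi^1w\|_2}\int w\,e^{-i\lambda k_0\cdot X}\psi\,dX .
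\]
It depends only on $\pi^1w$ and is homogeneous of degree zero. For small $\eps$, the number $\zeta(A)\bydef\zeta(\iota A)$ is independent of $\eps$. Since $\int A_{k_0}\psi>0$ on the compact set $\cM_0$, the denominator is bounded below on $\iota\cM$. For $A\in\cM_0$,
\[
\zeta(e^{i\phi m}\tau_tA)=e^{i\phi}\zeta(\tau_tA),\qquad\zeta(\tau_tA)>0,\qquad\lim_{|t|\to\infty}\zeta(\tau_tA)=0\ \text{ uniformly in }A.
\]
Thus, on $\cM$, $|\zeta|$ is small exactly when $|t|$ is large. Given a closed convex set $\Sigma\subset\mathbb C$, we define
\begin{equation}\label{eq:pen}
\cK\bydef\{A\in\cM:\zeta(A)\in\Sigma\},\qquad\Pi(w)\bydef\dist(\zeta(w),\Sigma)^2 .
\end{equation}
The penalty is $C^1$ wherever $\pi^1w\neq0$.

In Case 2 we take the star with $\beta=\beta_j$, and $\Sigma\bydef\{|z|\le r_0\}$. By Lemma \ref{lem:sign}, we can fix $r_0>0$ so small that $I>0$ on $\cK$.

\subsection{Case 3: $j\geq5$ is coprime to $6$ and $\gamma\le\gamma_j$}

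Let $p$ be the least prime factor of $j$ and let $\omega\bydef e^{2\pi i/p}$. For nonempty $Y\subset\{1,\dots,p-1\}$, set $a_Y=1$ if $|Y|=1$, and recursively
\begin{equation}\label{eq:qp}
f_Y\bydef\sum a_{Y_1}a_{Y_2}-\gamma\sum a_{Y_1}a_{Y_2}a_{Y_3},\qquad a_Y\bydef\frac{f_Y}{\big(1-|\sum_{n\in Y}\omega^n|^2\big)^2}\quad(2\le|Y|\le p-2).
\end{equation}
The two sums run over the ordered partitions of $Y$ into two and three nonempty sets. The denominators are nonzero by Lemma \ref{lem:roots} below. We define
\[
q_p(\gamma)\bydef f_{\{1,\dots,p-1\}} .
\]
This is a polynomial of degree at most $\frac{p-3}2$, and it is positive for $\gamma\le0$. For $p=5$, the reciprocals of the denominators take the two values $c_\pm=\frac{3\pm\sqrt5}2$, and we find
\begin{equation}\label{eq:q5}
q_5(\gamma)=40(c_+^2+c_+c_-+c_-^2)-60\gamma(c_++c_-)=320-180\gamma .
\end{equation}

\emph{In Case 3 we assume that $q_p(\gamma)\ne0$.} We take the star with $\beta=\frac\pi6-\beta_j$. By \eqref{eq:gammaj} and Lemma \ref{lem:sign}, there are $t_0,c_1,r_0>0$ such that
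\begin{equation}\label{eq:attract}
I(\tau_{t_0}A)\le-c_1\ \text{ for }A\in\cM_0,\qquad I(A)>-c_1\ \text{ for }A\in\cM\text{ with }|\zeta(A)|\le2r_0 .
\end{equation}
Let $[\phi_-,\phi_+]$ be $[\frac{7\pi}{4p},\frac{9\pi}{4p}]$ if $q_p(\gamma)>0$, and $[\frac\pi{4p},\frac{7\pi}{4p}]$ if $q_p(\gamma)<0$. Let $\phi_0$ be its midpoint. We use \eqref{eq:pen} with
\[
\Sigma\bydef\{z:\ \phi_-\le\arg z\le\phi_+,\ \re(ze^{-i\phi_0})\ge r_0\}.
\]
Here $\cK$ is compact.

\subsection{The minimization problem}

For a small $\eta>0$, independent of $\eps$, let
\[
\cU\bydef\{w\in H^2_\cG:\|w-\iota A\|_\eps\le\eta\text{ for some }A\in\cK\},\qquad\Psi(w)\bydef\max_{0\le s\le2}J(sw).
\]
On $\cU$, both $\|w\|_\eps^2$ and $T(w,w,w)$ equal $S^{-2}+O(\eta)+o(1)$, and the quartic term of $J$ is $O(\eps)$. Hence the maximum is attained at a unique nondegenerate point $s(w)$, which is close to $1$. It follows that $\Psi$ is smooth, that $\Psi(s(w)w)=\Psi(w)$, and that $\Psi'(w)=J'(w)$ when $s(w)=1$. By Lemma \ref{lem:tri}, we can also choose $\eta$ so that
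\begin{equation}\label{eq:small}
J(sv)\ge\tfrac14s^2\|v\|_\eps^2\qquad\text{whenever }\|v\|_\eps\le(j+2)\eta\text{ and }0\le s\le2 .
\end{equation}

\begin{theorem}\label{th:min}
Consider one of the cases above and fix $\eta$ small enough. For all small $\eps$, the functional $\Psi+\Pi$ has a minimizer $w_\eps$ on $\cU$ such that
\[
s(w_\eps)=1,\qquad J'(w_\eps)+\Pi'(w_\eps)=0\ \text{ on }H^2_\cG .
\]
Moreover, there are $A_\eps\in\cK$ with $\|w_\eps-\iota A_\eps\|_\eps\to0$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Let $J_0(A)\bydef\frac12\|A\|^2-\frac13T_0(A)$ and $c_0\bydef\frac16S^{-2}$. Testing with $\iota A$ for $A\in\cK$ gives $\inf_\cU(\Psi+\Pi)\le c_0+o(1)$.

\emph{Step 1: location of minimizers.} Let $w\in\cU$ be minimizers for a sequence $\eps\to0$. We show that the distance from $s(w)w$ to $\iota\cK$ tends to zero, and we pass to subsequences freely. Let $A^*_\eps\in\cK$ satisfy $\|w-\iota A^*_\eps\|_\eps\le\eta$. By Lemma \ref{lem:ground}, $\tau^{-1}A_\eps^*\to A^*\in\cM$, where either $\tau$ is the identity, or $\cK$ is not compact and $\tau=\tau_{t_\eps}$ with $|t_\eps|\to\infty$.

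Write $\pi^\rho w=\iota B$ with $B=B^\rho$, and let $A$ be the weak limit of $\tau^{-1}B$. Then $\|A-A^*\|\le\eta$. The remainder
\[
v\bydef w-\iota\tau A=\iota(B-\tau A)+\pi_\rho w
\]
satisfies $\|v\|_\eps\le2\eta+o(1)$, and $(\iota\tau A,v)_\eps\to0$ by \eqref{eq:iota}. We claim that $T(\iota\tau A,v,w)\to0$ as well. By density and \eqref{eq:tri}, we may suppose that the first argument has amplitudes with fixed compact Fourier support. Then \eqref{eq:sep} removes $\pi_\rho w$ from the other two arguments. What remains tends to zero by \eqref{eq:iota} and Lemma \ref{lem:ground}(i).

Consequently, by \eqref{eq:small},
\[
J(sw)=J_0(sA)+J(sv)+o(1)\ge J_0(sA)+\tfrac14s^2\|v\|_\eps^2+o(1).
\]
Take $s=s_0\bydef\|A\|^2/T_0(A)=1+O(\eta)$. Then $J_0(s_0A)=\|A\|^6/(6T_0(A)^2)\ge c_0$, with equality only if $s_0A\in\cM$. Since $\Psi(w)+\Pi(w)\le c_0+o(1)$, we obtain
\[
s_0A\in\cM,\qquad\|v\|_\eps\to0,\qquad\Pi(w)\to0,\qquad s(w)\to s_0 .
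\]
It remains to see that $s_0\tau A\in\cK$. This is clear in the auxiliary case. In Case 1 it holds because $\eta$ is small. In Cases 2 and 3 it follows from $\Pi(w)\to0$ if $\tau$ is the identity, and from $\zeta(\tau A)\to0$ otherwise.

Hence $w_\eps\bydef s(w)w$ is a minimizer lying in the interior of $\cU$, and it has all the stated properties.

\emph{Step 2: existence of minimizers.} Fix $\eps$ and a minimizing sequence $w_n$, with $\|w_n-\iota A_n\|_\eps\le\eta$ and $A_n\in\cK$. Suppose first that $A_n$ converges. Then $w_n\rightharpoonup w\in\cU$. With $r_n=w_n-w$, the Brezis-Lieb lemma gives $J(sw_n)=J(sw)+J(sr_n)+o(1)$. By \eqref{eq:small},
\[
\Psi(w_n)\ge\Psi(w)+\tfrac18\|r_n\|_\eps^2+o(1).
\]
The numerator of $\zeta$ is weakly continuous, so $|\zeta(w_n)-\zeta(w)|\le C\|r_n\|_\eps^2+o(1)$. As $\dist(\zeta,\Sigma)\le C\eta$ on $\cU$, we get $\Pi(w_n)\ge\Pi(w)-C\eta\|r_n\|_\eps^2+o(1)$. Therefore $w$ is a minimizer. This settles Cases 1 and 3. It also settles the auxiliary case, where $\cU$ and $\Psi$ are invariant under translations along $e_1$, so that $A_n$ can be assumed to converge.

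In Case 2 we must exclude that $A_n=e^{i\phi_nm}\tau_{t_n}A_n^0$ with $A_n^0\in\cM_0$ and $|t_n|\to\infty$. Let $\cU_1$ and $V$ be the set $\cU$ and the minimizer of the auxiliary case, with the same star and the same $\eta$. Then $J'(V)=0$ by symmetric criticality. Along a subsequence, $w_n(\cdot+t_ne_1)\rightharpoonup v\in\cU_1$. The remainder $r_n=w_n-v_{[t_n]}$ has norm at most $(j+1)\eta+o(1)$, and $J(sw_n)=jJ(sv)+J(sr_n)+o(1)$. Thus
\[
\inf_\cU(\Psi+\Pi)\ge j\Psi(v)\ge jJ(V).
\]
On the other hand, by Step 1, $V$ is within $\eta/j$ of the image under $\iota$ of a ground state of the auxiliary case. So for large $t$ we have $V_{[t]}\in\cU$ and $\Pi(V_{[t]})=0$. Since the maximum in $s$ is nondegenerate, $\Psi(V_{[t]})=J(V_{[t]})+O(\|J'(V_{[t]})\|^2)$. By Lemma \ref{lem:tail}, this is less than $jJ(V)$ for some arbitrarily large $t$, a contradiction.
\end{proof}

\section{Computing the expansions}\label{sec:exp}

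To obtain solutions in Cases 2 and 3, we must show that the penalty is inactive. This requires the energy at $w=w_\eps$ to higher order. We begin with a bound that holds in all cases.

\begin{lemma}\label{lem:wiener}
We have $\|\pi_Rw\|_\eps\le C(R^{-1}+\eps^{1/2})$ for $R\ge1$, and $\|\hat w\|_1\le C$.
\end{lemma}

\begin{proof}
Let $a(R)=\|\pi_Rw\|_\eps$. Since $\Pi$ depends only on $\pi^1w$, we have $J'(w)\pi_{2R}w=0$. Write $w^2=(\pi_Rw)^2+(\pi^Rw)(w+\pi_Rw)$. Lemma \ref{lem:tri} then gives
\[
a(2R)\le Ca(R)^2+C(R^{-1}+\eps^{1/2}).
\]
By Theorem \ref{th:min} and Lemma \ref{lem:ground}, there is a fixed $R_1$ with $Ca(R_1)\le\frac14$ for all small $\eps$. The first bound follows by induction over $R=2^nR_1$.

In polar coordinates, $l\ge1+\delta_0^2$ gives $\int_{\delta\le R}l^{-1}\le CR$. By Cauchy-Schwarz on dyadic shells up to $R\approx\lambda$, and by \eqref{eq:sup} beyond,
\[
\|\hat w\|_1\le C+C\sum_{1\le2^n\le\lambda}2^{n/2}a(2^n)+C\lambda^{1/2}a(\lambda)\le C.\qedhere
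\]
\end{proof}

For the rest of this section we are in Case 2 or 3. Thus $N=6j$, $p\ge5$ is the least prime factor of $j$, and $\omega=e^{2\pi i/p}$.

\subsection{Resonances}

We use two classical results. By Kronecker's theorem, an algebraic integer all of whose conjugates have modulus one is a root of unity. By Mann's theorem \cite{Mann}, if $n$ roots of unity have zero sum and no nonempty proper subsum vanishes, then the orders of their ratios divide the product of the primes not exceeding $n$.

\begin{lemma}\label{lem:roots}
\textup{(i)} A sum of elements of $\Lambda$ which has modulus one belongs to $\Lambda$.

\textup{(ii)} The denominators in \eqref{eq:qp} are nonzero.

\textup{(iii)} Let $k_1+\dots+k_n=0$ with $k_i\in\Lambda$ and $n\le p$. Then $\sum m_{k_i}=0$, unless $n=p$ and the $k_i$ are $k,\omega k,\dots,\omega^{p-1}k$ in some order.
\end{lemma}

\begin{proof}
Complex conjugation commutes with the Galois group of a cyclotomic field. So a cyclotomic integer of modulus one is a root of unity in that field, by Kronecker's theorem. As $N$ is even, this proves (i). Similarly, $|\sum_{n\in Y}\omega^n|=1$ forces the sum to be $\pm\omega^r$. Reducing modulo $1-\omega$ gives $|Y|\equiv\pm1\pmod p$, which proves (ii).

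For (iii), Mann's theorem shows that a minimal vanishing sum with fewer than $p$ terms lies in one star, on which $m$ is linear. It remains to treat a minimal sum with $p$ terms. By Mann's theorem it has the form $k\sum_{r=0}^{p-1}\sigma_r\omega^r$, where each $\sigma_r$ is a possibly empty sum of sixth roots of unity. The $p$-th cyclotomic polynomial is irreducible over $\mathbb Q(e^{i\pi/3})$, so all the $\sigma_r$ are equal. If they vanish, then $\sum m_{k_i}=0$ as before. Otherwise each of them has exactly one term.
\end{proof}

\subsection{Elimination of the non-critical frequencies}

By Lemma \ref{lem:roots}(i), there is $c_*>0$ such that every sum of at most $p+1$ elements of $\Lambda$ either lies in $\Lambda$ or is at distance at least $2c_*$ from the unit circle. Let $P$ be the Fourier projection on $\{\delta_0<c_*\lambda\}$ and let $\cR\bydef\mu^{-1}\mathbb L_\eps^{-1}(1-P)$. On its support, the symbol of $\cR$ is $(\mu+(1-|\eps\xi|^2)^2)^{-1}$, which is bounded uniformly in $\eps$.

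Let $b=Pb$ range over a bounded set of the Banach algebra with norm $\|\hat b\|_1+\|b\|_2$. For $z=(1-P)z$ and $y=\mu(b+z)$, the equation $(1-P)J'(b+z)=0$ reads
\[
y=\mu b+\cR(y^2-\gamma y^3).
\]
For small $\mu$ it has a unique small solution, which is analytic in $\mu b$ uniformly in $\eps$. This defines $z(b)$, with $\|z(b)\|_\eps=O(\eps)$. We expand $y^2-\gamma y^3=\sum_{n\ge2}\mu^nF_n(b)$, where $F_n$ is homogeneous of degree $n$ and is built from products and $\cR$. In particular
\[
F_2(b)=b^2,\qquad F_3(b)=2b\,\cR(b^2)-\gamma b^3,\qquad\|F_n(b)-F_n(b')\|_2\le C^n\|b-b'\|_2 .
\]
Integrating $\frac d{ds}J(sb+z(sb))$ over $s\in[0,1]$, we obtain
\begin{equation}\label{eq:Phi}
\Phi(b)\bydef J(b+z(b))=\frac12\|b\|_\eps^2-\sum_{n\ge2}\frac{\mu^{n-2}}{n+1}\int bF_n(b),\qquad\Phi'(b)=\mathbb L_\eps b-P\sum_{n\ge2}\mu^{n-2}F_n(b).
\end{equation}
By Theorem \ref{th:min} and Lemma \ref{lem:wiener}, $w=Pw+z(Pw)$. From now on $B=B^\rho$ is defined by $\iota B=\pi^\rho w$.

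\begin{lemma}\label{lem:window}
We have $\|Pw-\iota B\|_\eps=O(\mu^p)$.
\end{lemma}

\begin{proof}
Let $b=Pw$, $a(R)=\|\pi_Rb\|_\eps$ and $R'=(p+1)R$, where $\eps^{-1/4}\le R\le\rho$. Then $\Phi'(b)\pi_{R'}b=0$. In \eqref{eq:Phi}, the terms with $n>p+1$ contribute $O(\mu^p)a(R')$. For $n\le p+1$, the choice of $c_*$ gives $\pi_{R'}PF_n(\pi^Rb)=0$. So the terms with $3\le n\le p+1$ contribute $O(\mu)a(R)a(R')$. For $n=2$ we are left with $(2\pi^Rb+\pi_Rb)\pi_Rb$, which contributes $O(\eps^{1/4})a(R)a(R')$ by Lemmas \ref{lem:tri} and \ref{lem:wiener}. Hence
\[
a((p+1)R)\le C\eps^{1/4}a(R)+C\mu^p .
\]
We iterate this $8p$ times from $R=\eps^{-1/4}$. The final radius is below $\rho$ for small $\eps$.
\end{proof}

\subsection{Dependence on the position}

\begin{lemma}\label{lem:position}
Suppose that $A_\eps\to A$ along a sequence $\eps\to0$. If $A'=e^{i\phi m}\tau_tA$ and $\zeta(A')$ is an interior point of $\Sigma$, then $I(A)\le I(A')$.
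\end{lemma}

\begin{proof}
We have $B\to A$ in $\cA$, and $B$ is bounded in $L^\infty$ by Lemma \ref{lem:wiener}. So $B\to A$ in $L^r$ for $2\le r<\infty$. Let $b=\iota B$, $b'=\iota(e^{i\phi m}\tau_tB)$ and $w'=b'+z(b')$. For small $\eps$, $w'\in\cU$ and $\Pi(w')=0$.

The quadratic and cubic terms of $\Phi$ take the same values at $b$ and $b'$. Thus $J'(w')w'=\Phi'(b')b'=J'(w)w+O(\mu)=O(\mu)$, and so $\Psi(w')=\Phi(b')+O(\mu^2)$. By minimality of $w$ and Lemma \ref{lem:window},
\begin{equation}\label{eq:compare}
\Phi(b)\le\Phi(b')+O(\mu^2).
\end{equation}
The quartic term of $\Phi(b)$ is $\mu\int(\frac\gamma4b^4-\frac12b^2\cR b^2)$. Only quadruples of wave vectors with zero sum contribute to it, and these have the form $k,-k,k',-k'$. Those lying in one star contribute equally for $b$ and $b'$. For $k,k'$ in different stars, the $24$ orderings contribute
\[
\mu\Big(6\gamma-4\Big[1+\frac1{(1-|k+k'|^2)^2}+\frac1{(1-|k-k'|^2)^2}\Big]\Big)\int|B_k|^2|B_{k'}|^2+o(\mu),
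\]
because the symbol of $\cR$ is constant up to $O(\eps\rho)$ on each disc involved. The coefficient equals $6(\gamma-\Gamma(\alpha_{kk'}))$, and each such quadruple corresponds to eight ordered pairs $(k,k')$. Hence $\Phi(b')-\Phi(b)=\mu(I(A')-I(A))+o(\mu)$, and \eqref{eq:compare} gives the result.
\end{proof}

\subsection{Dependence on the phase}

\begin{lemma}\label{lem:phase}
Suppose that $A_\eps\to e^{i\phi m}A$ along a sequence $\eps\to0$, with $A\in\cM^+$. Let $\dot w\bydef\iota(imB)$. Then
\[
J'(w)\dot w=\mu^{p-3}\Big(q_p(\gamma)\sum_{k\in\Lambda}m_k\sin(pm_k\phi)\int\prod_{r=0}^{p-1}A_{\omega^rk}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:window},
\[
J'(w)\dot w=\Phi'(Pw)\dot w=\frac d{d\theta}\Big|_{\theta=0}\Phi\big(\iota(e^{i\theta m}B)\big)+O(\mu^p).
\]
In \eqref{eq:Phi}, the quadratic term is independent of $\theta$ and the terms with $n\ge p$ contribute $O(\mu^{p-2})$. We expand the others according to their wave vectors $k_1,\dots,k_{n+1}$. A term vanishes unless $\sum k_i=0$, and it depends on $\theta$ only through the factor $\exp(i\theta\sum m_{k_i})$. By Lemma \ref{lem:roots}(iii), only regular $p$-gons survive the differentiation, and for them $\sum m_{k_i}=pm_k$.

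The recursion \eqref{eq:qp} is the one defining $F_n$, with the symbol of $\cR$ replaced by its limit at the center of each disc. Since $\omega+\dots+\omega^{p-1}=-1$, the part of $F_{p-1}(\iota B)$ which is linear in each of $B_{\omega k},\dots,B_{\omega^{p-1}k}$ equals
\[
q_p(\gamma)\,e^{-i\lambda k\cdot X}\prod_{r=1}^{p-1}B_{\omega^rk}+o(1)\qquad\text{in }L^2 .
\]
The derivative is therefore $-\mu^{p-3}\big(q_p(\gamma)\sum_kim_k\int\prod_{r=0}^{p-1}B_{\omega^rk}+o(1)\big)$. We conclude by using that $B\to e^{i\phi m}A$ in $L^p$ and pairing $k$ with $-k$.
\end{proof}

\section{Existence of dihedral localized patterns}\label{sec:proofs}

\subsection{Proofs near the Turing instability}

\begin{theorem}[\bf Bifurcation of $D_j$ patterns]\label{th:main}
Let $j\ge2$, $\nu_1\ne0$ and $\nu_2\in\R$. If $j$ is coprime to $30$, assume that $\nu_2/\nu_1^2$ is not a root of $q_p$ lying in $(0,2)$, where $p$ is the least prime factor of $j$. Then there are $\mu_0,C>0$ such that, for every $\mu\in(0,\mu_0)$, equation \eqref{eq:SH} has a localized solution $u$ with
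\[
\Sym(u)=D_j,\qquad\|u\|_\infty\le C\mu .
\]
It has the form
\[
u(x)=-\frac\mu{\nu_1}\Big(\sum_{k\in\Lambda}A_k(\sqrt\mu\,x)e^{ik\cdot x}+r(\sqrt\mu\,x)\Big),
\]
where $A=A(\mu)\in\cM$ is a ground state of \eqref{eq:amp} and $\|r\|_2\to0$ as $\mu\to0$.
\end{theorem}

For $j=6$, $\Lambda$ is a single star and the $A_k$ are positive, so that $u$ is a localized hexagon patch.

\begin{proof}
We first check that one of the three cases applies. Let $j_0=1$ and $\gamma\le\gamma_j$. We need $q_p(\gamma)\ne0$. For $p\ge7$ this follows from the hypothesis, since $\gamma_j<2$ and $q_p>0$ on $(-\infty,0]$. For $p=5$ we have $j=5$ or $j\ge25$, so $2\beta_j\le\frac\pi{12}$. Then $\gamma\le\Gamma(\frac\pi{12})=\frac23(4-\sqrt3)<\frac{16}9$, and $q_5(\gamma)>0$ by \eqref{eq:q5}.

Let $w=w_\eps$ and $A_\eps$ be given by Theorem \ref{th:min}. It suffices to show that every sequence $\eps\to0$ has a subsequence along which $\Pi'(w)=0$ and $\Sym(w)=D_j$. Indeed, $w$ then solves the equation by symmetric criticality. The bound and the expansion follow from Lemma \ref{lem:wiener} and Theorem \ref{th:min}.

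\emph{The penalty in Case 2.} Suppose that $A_\eps\to A\in\cK$. Lemma \ref{lem:position} gives $0<I(A)\le I(\tau_tA)$ for all large $t$, which contradicts Lemma \ref{lem:sign}. Hence $A_\eps=e^{i\phi_\eps m}\tau_{t_\eps}A^0_\eps$ with $A^0_\eps\in\cM_0$ and $|t_\eps|\to\infty$. It follows that $\zeta(w)\to0$, so $\Pi'(w)=0$.

\emph{The penalty in Case 3.} We may assume that $A_\eps\to e^{i\phi m}\tau_tA^0$ with $A^0\in\cM_0$ and $\phi\in[\phi_-,\phi_+]$. Let $z_0$ be the limit of $\zeta(w)$. By \eqref{eq:attract}, $\zeta(e^{i\phi_0m}\tau_{t_0}A^0)$ is an interior point of $\Sigma$. Lemma \ref{lem:position} gives $I(\tau_tA^0)\le-c_1$, and so $|z_0|>2r_0$. As $|\phi-\phi_0|<\frac\pi3$, we get $\re(z_0e^{-i\phi_0})>r_0$.

Suppose that $\phi=\phi_+$. Near $z_0$, the function $\dist(z,\Sigma)$ is nondecreasing in $\arg z$. Replacing $B$ by $e^{i\theta m}B$ multiplies $\zeta$ by $e^{i\theta}$, so $\Pi'(w)\dot w\ge0$. On the other hand, $q_p(\gamma)m_k\sin(pm_k\phi_+)>0$ whenever $m_k\ne0$. So $J'(w)\dot w>0$ by Lemma \ref{lem:phase}. This contradicts $J'(w)+\Pi'(w)=0$. If $\phi=\phi_-$, both signs are reversed. Hence $z_0$ is an interior point of $\Sigma$, and $\Pi'(w)=0$.

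\emph{The symmetry group.} We have $\|\pi_\rho w\|_2\to0$, while $\|w\|_2$ is bounded below. Thus every rotation in $\Sym(w)$ is within $O(\eps\rho)$ of $\Z_N$. The $N$-th powers of these rotations form a group contained in a small neighborhood of the identity, so this group is trivial. Therefore all rotations in $\Sym(w)$ belong to $\Z_N=\Z_j\Z_6$.

If $\Sym(w)\ne D_j$ along a subsequence, we may thus fix $h\in\Z_6\setminus\Z_{j_0}$ with $hw=w$. Then $\|hA_\eps-A_\eps\|_2\to0$. In Case 2 this is impossible, because $h$ preserves $\Lambda_0$ and moves the center $t_\eps e_1$ of its amplitudes by a diverging distance. In Cases 1 and 3, $A_\eps\to\chi A$ with $A>0$, so $\chi|_{\Lambda_0}$ is $h$-invariant. In Case 1 this contradicts the choice of $\chi$. In Case 3 it contradicts \eqref{eq:char}, since $\chi_{k_0}=e^{i\phi}$ with $0<\phi<\frac\pi2$.
\end{proof}

\subsection{Proofs away from the Turing instability}

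Let $U$ be a localized solution which is even in $x_2$. We call it \emph{nondegenerate} if every element of $\ker D\mathbb F(U)\subset H^4$ which is even in $x_2$ is a multiple of $\partial_{x_1}U$.

\begin{theorem}[\bf All dihedral groups from one solution]\label{th:glue}
Let $\mu>0$ and $\nu_1,\nu_2\in\R$. Suppose that \eqref{eq:SH} has a nondegenerate localized solution $U$, even in $x_2$. Then, for every $j\ge2$, it has infinitely many pairwise non-congruent $D_j$ patterns. The set of $(\mu,\nu_1,\nu_2)$ for which the hypothesis holds is open.
\end{theorem}

\begin{proof}
Let $Z_t\bydef\partial_tU_{[t]}$, and let $Q_t$ be the orthogonal projection of $L^2_\cG$ on $Z_t^\perp$. We claim that, for large $t$,
\[
\|Q_tD\mathbb F(U_{[t]})v\|_2\ge c\|v\|_{H^4}\qquad\text{for all }v\in H^4_\cG\cap Z_t^\perp .
\]
Otherwise, along a sequence $t\to\infty$, there are such $v$ of norm one with $Q_tD\mathbb F(U_{[t]})v\to0$. Since $D\mathbb F(U_{[t]})Z_t\to0$, we also have $D\mathbb F(U_{[t]})v\to0$. Any weak limit of $v(\cdot+te_1)$ is even in $x_2$, lies in $\ker D\mathbb F(U)$ and is orthogonal to $\partial_{x_1}U$. So it vanishes. By symmetry and Rellich's theorem, $D\mathbb G(U_{[t]})v\to0$ in $L^2$. Hence $\mathbb Lv\to0$, a contradiction.

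The operator in the claim is self-adjoint on $Z_t^\perp$, so it is uniformly invertible. The contraction principle yields $v_t\in H^4_\cG\cap Z_t^\perp$, of class $C^1$ in $t$, and $\beta_t\in\R$ such that
\[
\mathbb F(U_{[t]}+v_t)=\beta_tZ_t,\qquad\|v_t\|_{H^4}\le C\|\mathbb F(U_{[t]})\|_2 .
\]
Let $e(t)\bydef E(U_{[t]}+v_t)=E(U_{[t]})+O(\|\mathbb F(U_{[t]})\|_2^2)$. By Lemma \ref{lem:tail}, $e(t)-jE(U)$ changes sign at arbitrarily large $t$. So $e$ has an unbounded sequence of critical points. At such a point, differentiating $(v_t,Z_t)_2=0$ gives
\[
0=e'(t)=\beta_t\big(\|Z_t\|_2^2-(\partial_tZ_t,v_t)_2\big).
\]
Hence $\beta_t=0$ if $t$ is large, and $u=U_{[t]}+v_t$ is a localized solution.

If $\Sym(u)\ne D_j$, its rotation subgroup is $SO(2)$ or $\Z_{nj}$ with $n\ge2$. It then contains some $R_\theta$ with $\frac{2\pi}{3j}\le\theta\le\frac\pi j$. This is impossible for large $t$, since $(R_\theta u,u)_2\to0$ uniformly for such $\theta$. Moreover $\int|x|^2u^2\to\infty$, so infinitely many of these solutions are non-congruent.

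For the last assertion, apply the implicit function theorem to $\mathbb F(u)=\beta\partial_{x_1}U$, $(u-U,\partial_{x_1}U)_2=0$ among functions even in $x_2$. Since $(\mathbb F(u),\partial_{x_1}u)_2=0$, we get $\beta=0$. The dimension of the kernel cannot increase under a small perturbation, so $u$ is nondegenerate.
\end{proof}

We now quote two computer-assisted results. At $(\mu,\nu_1,\nu_2)=(0.32,-1.6,1)$, the authors of \cite{CLN} construct a hexagonal localized solution $U$, even in $x_1$ and in $x_2$. This is the $D_6$-symmetric solution of \cite{BC}. In proving its stability, Cadiot \cite[Section 5.1]{C} shows that $\ker D\mathbb F(U)$ is generated by the Euclidean motions, that is, by $\partial_{x_1}U$, $\partial_{x_2}U$ and $x^\perp\cdot\nabla U$. The last two are odd in $x_2$, so $U$ is nondegenerate and Theorem \ref{th:glue} applies.

\begin{corollary}\label{cor:BC}
There is a neighborhood of $(\mu,\nu_1,\nu_2)=(0.32,-1.6,1)$ on which \eqref{eq:SH} has infinitely many non-congruent $D_j$ patterns for every $j\ge2$.
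\end{corollary}

\section{Conclusion}

We have shown that every group $D_j$, $j\geq2$, is the exact symmetry group of a localized solution of the planar SH equation, both near the Turing instability and at parameters studied in \cite{BC}. Our results complement that work in one respect: they provide neither numerical profiles nor explicit error bounds.

Two questions are left open. The first is whether the roots of $q_p$ must be excluded when $p\ge7$. We use this hypothesis only to lock the phase, and we expect higher order terms to do so at a root. The second is the range of $\mu$. Our threshold $\mu_0$ is not explicit and depends on $j$. One would like to have all $D_j$ patterns for every $\mu$ at which $E$ takes negative values. We do not prove this. By Theorem \ref{th:glue}, it would be enough to find one nondegenerate reflection symmetric solution for each such $\mu$.

\appendix

\section{The amplitude system}\label{app:amp}

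\subsection{Proof of Lemma \ref{lem:ground}}

Elements of $\cA_\cG$ correspond to $\mathcal H$-invariant families on $\Lambda_0$, and $T_0$ does not couple different stars. So we work on the single star $\Lambda_0$.

\emph{Part (i).} Let $a_k(y)\bydef\sup_s|A_k(sk+yk^\perp)|$. The Sobolev inequality on lines gives $\|a_k\|_{L^2(\R)}\le C\|A\|$. By Fubini's theorem, for non-parallel $k,k'$,
\begin{equation}\label{eq:bil}
\|A_kB_{k'}\|_2\le C\|A\|\|B\| .
\end{equation}
Hence $T_0$ is bounded. For the second assertion we may assume that $\hat A$ has compact support. Consider a term $\int A_{k_1}B_{n,k_2}C_{n,k_3}$, with frequencies $\xi_1+\xi_2+\xi_3=0$. By \eqref{eq:bil}, the frequencies with $|k_2\cdot\xi_2|>M$ or $|k_3\cdot\xi_3|>M$ contribute $O(1/M)$. For the others, $\xi_2$ lies in a fixed disc. The part $\tilde B_n$ of $B_{n,k_2}$ with frequencies in a fixed bounded set is uniformly bounded and tends to zero pointwise. So $\|A_{k_1}\tilde B_n\|_2\to0$, which proves (i).

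\emph{Positivity.} A nonnegative solution of \eqref{eq:amp} satisfies
\begin{equation}\label{eq:kernel}
A_k(X)=\frac12\int_\R e^{-|s|/2}(A_{k^+}A_{k^-})(X+sk)\,ds .
\end{equation}
Up to null sets, $\{A_k>0\}$ is therefore a union of lines $\{k^\perp\cdot X\in O_k\}$, where $O_k$ is the open set on which $1_{O_{k^+}}*1_{O_{k^-}}>0$. If $A\ne0$, then $T_0(A)>0$, so all the $O_k$ are nonempty. We have $O_k=O_{k^+}+O_{k^-}$, and likewise $O_{k^+}=O_k-O_{k^-}$. So $O_k$ is stable under adding $O_{k^-}-O_{k^-}$, which is a neighborhood of $0$. Hence $O_k=\R$.

\emph{Part (ii).} For a subgroup $H\le D_6$, let $S_H$ be the supremum of $T_0$ on $H$-invariant families of norm one. Replacing $A_k$ by $|A_k|$ does not increase the norm or decrease $T_0$, so nonnegative maximizing sequences exist. We prove by induction on $|H|$ that each of them has a convergent subsequence, after translations by vectors fixed by $H$.

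First we show that
\begin{equation}\label{eq:strict}
S_H^2>S_K^2/n\qquad\text{for every proper subgroup $K<H$ of index $n$.}
\end{equation}
By induction, $S_K$ is attained at a positive solution $B$ of \eqref{eq:amp}, with $\|B\|^2=S_K^{-2}$. Let $C=\sum_{h\in H/K}hB$. By \eqref{eq:amp}, $(hB,h'B)_\cA=T_0(hB,hB,h'B)>0$. Hence, for some $0<s\le n-1$,
\[
\|C\|^2=n(1+s)\|B\|^2,\qquad T_0(C)\ge n(1+3s)\|B\|^2 .
\]
Since $(1+3s)^2>(1+s)^3$ for $0<s\le5$, we get \eqref{eq:strict} for $n\le6$. For $n=12$ we pass through the intermediate subgroup $\Z_6$.

Now let $A^i\ge0$ be a maximizing sequence of norm one, and let $A_1,A_2,A_3$ be the three distinct components of $A^i$. Tile the plane by unit squares $Q$. By \eqref{eq:bil} and a cutoff, $\int_QA_1A_2A_3$ is bounded by a constant times the cube of the norm of $A^i$ on the doubled square. Summing gives
\[
T_0(A^i)\le C\sup_Q\Big(\int_QA_1A_2A_3\Big)^{1/3}.
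\]
So there are squares, with centers $y_i$, on which this integral is bounded below. Along a subsequence, $A^i(\cdot+y_i)\rightharpoonup B$. The product $A_1A_2A_3$ is bounded in $L^{4/3}$, by \eqref{eq:bil} and H\"older's inequality. If $B=0$, the nonnegative components would tend to zero locally in measure, and the integrals over these squares would tend to zero. Hence $B\ne0$.

Along a further subsequence, each $hy_i-y_i$ with $h\in H$ is bounded or tends to infinity. Let $K$ be the subgroup for which it is bounded, and let $n$ be its index. Replacing $y_i$ by its average over $K$, we may assume that $B$ is $K$-invariant. Subtract from $A^i$ the $H$-invariant sum of the $n$ copies $(hB)(\cdot-hy_i)$, which move apart. With $\theta=n\|B\|^2\in(0,1]$, part (i) gives
\[
S_H\le n^{-1/2}S_K\,\theta^{3/2}+S_H(1-\theta)^{3/2}.
\]
By \eqref{eq:strict}, this forces $K=H$ and $\theta=1$. So the convergence is strong, which completes the induction.

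We apply this with $H=\mathcal H$. If $j_0>1$, only the zero vector is fixed, so $\cM^+$ is compact. If $j_0=1$, the fixed vectors are the multiples of $e_1$. We let $\cM_0$ consist of those $A\in\cM^+$ for which $\sum_{k\in\Lambda_0}A_k^2$ has equal mass on both sides of $\{X_1=0\}$.

\emph{Part (iii).} If $A\in\cM$, then $|A|\in\cM^+$, with $\||A|\|=\|A\|$ and $T_0(|A|)=T_0(A)$. The first equality shows that $A_k=\theta_k(k^\perp\cdot X)|A_k|$ with $|\theta_k|=1$. The second gives $\theta_k(y+y')=\theta_{k^+}(y)\theta_{k^-}(y')$ almost everywhere. The measurable solutions of this Pexider equation are $\theta_k(y)=\chi_ke^{icy}$, with the same $c\in\R$ for all $k$. The reflection in $\mathcal H$ changes the sign of $c$. So $c=0$ and $\chi$ is a character. Conversely, multiplication by a character preserves the norm and $T_0$. \qed

\subsection{Proof of Lemma \ref{lem:sign}}

Write $s=k\cdot X$ and $y=k^\perp\cdot X$. We first prove that, for every $b>0$ and uniformly on $\cM_0$,
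\begin{equation}\label{eq:beam}
e^{-|s|/2}A_k(yk^\perp)\le A_k(X)\le C_be^{-|s|/2-b|y|}.
\end{equation}
The lower bound follows directly from \eqref{eq:kernel}. That formula also gives $a_k\le Ca_{k^+}*a_{k^-}$. The $a_k$ range over a compact subset of $L^2(\R)$, so they are uniformly bounded and tend to zero uniformly at infinity. The same then holds on $\R^2$ for $A_{k^+}A_{k^-}$, and for $A_k$ by \eqref{eq:kernel}.

Let $g=\max_kA_k$ and $\varpi=\min(e^{|X|/4},M)$. Then \eqref{eq:kernel} gives
\[
\|\varpi g\|_\infty\le C\|\varpi g^2\|_\infty\le\tfrac12\|\varpi g\|_\infty+C',
\]
with constants independent of $M$. Thus $A_k\le Ce^{-c|s|-b|y|}$ with $b=c=\frac18$.

Suppose this bound holds for all $k$, with $c=\frac18$ and some $b\ge c$. In the coordinates $(s_\pm,y_\pm)$ of $k^\pm$,
\[
|s_+|+|s_-|\ge\sqrt3|y|,\qquad b(|y_+|+|y_-|)=b\max(|y|,\sqrt3|s|)\ge\big(b-\tfrac c{\sqrt3}\big)|y|+c|s| .
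\]
By \eqref{eq:kernel}, the bound then holds with $b+\frac{2c}{\sqrt3}$ in place of $b$. So it holds for every $b$, and $A_{k^+}A_{k^-}$ decays faster than any exponential. A last use of \eqref{eq:kernel} proves \eqref{eq:beam}.

Let $k,k'$ lie in different stars, which $\tau_t$ translates by $tz$ and $tz'$. The lines $z+\R k$ and $z'+\R k'$ meet at a point $x_*$. Let $L_{kk'}\bydef|x_*-z|+|x_*-z'|$. By compactness and positivity, $\int_{-1}^1A_k(yk^\perp)^2dy$ is bounded below on $\cM_0$. We integrate \eqref{eq:beam} in the two transverse coordinates, with $b$ large, and obtain
\[
C^{-1}e^{-|t|L_{kk'}}\le\int(\tau_tA)_k^2\,(\tau_tA)_{k'}^2\le Ce^{-|t|L_{kk'}}.
\]
It remains to find the pairs which minimize $L_{kk'}$. Let $d_1=2\sin\frac\pi j$. If $z,z'$ are adjacent vertices of the $j$-gon, both base angles of the triangle $zz'x_*$ are at least $\beta$. So $L_{kk'}\ge d_1/\cos\beta$, with equality exactly when both angles equal $\beta$. Equality occurs because the two stars are mirror images across the bisector of $zz'$, and then $\Gamma(\alpha_{kk'})=\Gamma(2\beta)$. If $z,z'$ are not adjacent, then $L_{kk'}\ge2d_1\cos\frac\pi5>d_1/\cos\beta$, as $\beta<\frac\pi6$. The dominant terms of $I(\tau_tA)$ therefore all have the sign of $\gamma-\Gamma(2\beta)$. \qed

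\section{Proof of Lemma \ref{lem:tri}}\label{app:tri}

In polar coordinates, $\int l^{-1}\le\pi^2\lambda$. This gives \eqref{eq:sup} by Cauchy-Schwarz.

Next, we show that $(l^{-1}*l^{-1})(\xi)\le C$ when $\delta_0(\xi)\le\frac\lambda2$. Where $\delta_0(\xi')$ or $\delta_0(\xi-\xi')$ exceeds $\frac\lambda{10}$, one factor is $O(\lambda^{-2})$, so this region contributes $O(\lambda^{-1})$. Elsewhere, the triangle with sides $|\xi'|$, $|\xi-\xi'|$, $|\xi|$ has angles bounded away from $0$ and $\pi$. The coordinates $(|\xi'|,|\xi-\xi'|)$ are then two-to-one with bounded area element, and $l\ge1+\delta_0^2$ gives the bound. Now
\[
|\hat w_1*\hat w_2|^2\le(l^{-1}*l^{-1})\,\big(l|\hat w_1|^2*l|\hat w_2|^2\big).
\]
So the part of $w_1w_2$ with frequencies in $\{\delta_0\le\frac\lambda2\}$ has $L^2$ norm at most $C\|w_1\|_\eps\|w_2\|_\eps$. The remaining part has norm at most $C\eps^{-1/2}\|w_1\|_\eps\|w_2\|_\eps$ by \eqref{eq:sup}. It is paired with a part of $w_3$ whose $L^2$ norm is at most $2\eps\|w_3\|_\eps$. This proves \eqref{eq:tri}.

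Finally, suppose that $\xi_1+\xi_2+\xi_3=0$ and $\delta_0(\xi_i)\le M$ for each $i$. Then $|\xi_2-R_{\pm2\pi/3}\xi_1|\le C_0M$ for one choice of sign. Indeed, this follows from the law of cosines if $M\le\frac\lambda{10}$, and it is trivial otherwise. As $\Lambda$ is invariant under $R_{2\pi/3}$, we get $|\delta(\xi_1)-\delta(\xi_2)|\le C_0M$. Take $M=R/(2C_0)$ and split each factor in \eqref{eq:sep} at $\delta_0=M$. The term in which all three factors have $\delta_0\le M$ vanishes. In every other term, one factor has $L^2$ norm at most $M^{-1}\|w_i\|_\eps$, and \eqref{eq:tri} applies. \qed

\section{Proof of Lemma \ref{lem:tail}}\label{app:tail}

Let $f\bydef\mathbb LU=-\mathbb G(U)$. Then $U=K*f$, where $K(x)=\mu^{-1/2}\im\big(\frac i4H_0^{(1)}((\kappa_1+i\kappa_2)|x|)\big)$ satisfies $|K(x)|\le Ce^{-\kappa_2|x|}$. Since $|f|\le CU^2$ and $U$ vanishes at infinity, the weighted estimate used for \eqref{eq:beam} gives $U=O(e^{-a|x|})$ for all $a<\kappa_2$. We fix $a=0.9\kappa_2$.

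\emph{Reduction to neighbors.} Let $U_n$ be the terms of \eqref{eq:polygon} and let $f_n=\mathbb LU_n$. Then $|\mathbb F(U_{[t]})|\le C\sum_{n\ne n'}|U_nU_{n'}|$, which gives the first estimate. In the expansion of $E(U_{[t]})$, the following terms are $O(e^{-\frac54\kappa_2d})$:
\begin{itemize}
\item those containing $U_n^2U_{n'}^2$ with $n\ne n'$;
\item those containing three different copies, since the distances from any point to three vertices add up to at least $\frac32d$;
\item those coupling non-adjacent copies, which are at least $\sqrt2d$ apart.
\end{itemize}
The other mixed terms are $\int f_nU_{n'}$ from the quadratic part, and twice its opposite from the nonlinear part. Hence
\[
E(U_{[t]})=jE(U)-j'W(d)+O(e^{-\frac54\kappa_2d}),\qquad W(d)\bydef\int f_0U_1,
\]
where $j'=j$ if $j\ge3$ and $j'=1$ if $j=2$.

\emph{The interaction of mirror images.} Since $U$ is even in $x_2$, $U_1$ is the mirror image of $U_0$ across the bisector of their centers. We rotate the coordinates so that the line of centers is the first axis, and keep the names $U$ and $f$ for the rotated functions. Then $W(d)=(K*g)(de_1)$, where $g=f*\check f$ and $\check f(x)=f(x_1,-x_2)$. The function $g$ is even in $x_2$ and is $O(e^{-1.7\kappa_2|x|})$.

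Take the Fourier transform in $x_2$, with dual variable $s$. Then $K$ becomes
\[
K_s(x_1)=\frac1{2\sqrt\mu}\re\frac{e^{i\kappa(s)|x_1|}}{\kappa(s)},\qquad\kappa(s)\bydef\sqrt{1-s^2+i\sqrt\mu}.
\]
Here $|\kappa(s)|\ge c(1+|s|)$, and $\im\kappa(s)$ increases strictly with $|s|$ from the value $\kappa_2$. Let
\[
F(s)\bydef\int f(x)e^{-i\kappa(s)x_1-isx_2}\,dx,
\]
which is analytic near $s=0$. Fix a small $s_0>0$. By Cauchy-Schwarz in $s$, the range $|s|>s_0$ contributes $O(e^{-a'd})$ to $W(d)$, for some $a'>\kappa_2$. For $|s|\le s_0$, replacing $|d-x_1|$ by $d-x_1$ in the kernel makes an error of the same type, by the decay of $g$. Therefore
\[
W(d)=\frac1{4\pi\sqrt\mu}\re\int_{-s_0}^{s_0}\frac{F(s)F(-s)}{\kappa(s)}e^{i\kappa(s)d}\,ds+O(e^{-a'd}).
\]
If $F$ vanishes to finite order $n\geq0$ at $0$, then $F(s)F(-s)$ vanishes to order exactly $2n$. Moreover, $i\kappa(s)=i\kappa(0)-\frac{i}{2\kappa(0)}s^2+O(s^4)$ with $\re\frac i{\kappa(0)}>0$. Laplace's method then gives the stated expansion, with $c\ne0$.

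\emph{Non-vanishing.} It remains to exclude that $F=0$ near $0$. Suppose so, and define
\[
h(x_1)\bydef\|U(x_1,\cdot)\|_{L^2(\R)},\qquad M(\tau)\bydef\sup_{x_1}e^{\tau x_1}h(x_1).
\]
Clearly $M(0)<\infty$. Assume that $M(\tau)<\infty$ for some $\tau\geq0$, and let $\tau'=\tau+\frac a4$. Since $|f|\le Ce^{-a|x|}|U|$, the function $F$ is analytic on the interval $\{\im\kappa(s)<\tau+\frac a2\}$. So it vanishes there.

When $\im\kappa(s)\le\tau'$, the identities $F(\pm s)=0$ allow us to subtract $\frac1{2\sqrt\mu}\re(e^{i\kappa(s)x_1}/\kappa(s))$ from $K_s(x_1)$ in the formula $U=K*f$. The new kernel vanishes for $x_1>0$ and is bounded by $Ce^{-\tau'x_1}$. When $\im\kappa(s)>\tau'$, the kernel $K_s$ itself obeys this bound. By Plancherel's identity and Minkowski's inequality,
\begin{equation}\label{eq:carleman}
M(\tau')\le C\int_\R e^{\tau'y}e^{-a|y|}h(y)\,dy<\infty,
\end{equation}
with $C$ independent of $\tau'$. By induction, \eqref{eq:carleman} holds for arbitrarily large $\tau'$.

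Choose $R>0$ with $C\int_R^\infty e^{-ay}dy\le\frac12$. Then \eqref{eq:carleman} gives $M(\tau')\le C'e^{\tau'R}$, with $C'$ independent of $\tau'$. Letting $\tau'\to\infty$ shows that $U=0$ for $x_1>R$. As $U$ is real analytic by elliptic regularity, $U=0$. This is a contradiction. \qed

\begin{thebibliography}{99}\small
\bibitem{AGLR} I. S. Aranson, K. A. Gorshkov, A. S. Lomov, and M. I. Rabinovich. Stable particle-like solutions of multidimensional nonlinear fields. \emph{Physica D}, 43, 1990.
\bibitem{Bak} P. Bak. Phenomenological theory of icosahedral incommensurate (``quasiperiodic'') order in Mn-Al alloys. \emph{Phys. Rev. Lett.}, 54, 1985.
\bibitem{BC} D. Blanco and M. Cadiot. Proving symmetry of localized solutions and application to dihedral patterns in the planar Swift-Hohenberg PDE. \emph{SIAM J. Appl. Dyn. Syst.}, 25, 2026. arXiv:2509.10375.
\bibitem{BHL} J. J. Bramburger, D. J. Hill, and D. J. B. Lloyd. Localized patterns. \emph{SIAM Rev.}, 68:217--292, 2026.
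\bibitem{BGW} B. Buffoni, M. D. Groves, and E. Wahl\'en. A variational reduction and the existence of a fully localised solitary wave for the three-dimensional water-wave problem with weak surface tension. \emph{Arch. Ration. Mech. Anal.}, 228, 2018.
\bibitem{BJ} J. Byeon and L. Jeanjean. Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity. \emph{Arch. Ration. Mech. Anal.}, 185, 2007.
\bibitem{C} M. Cadiot. Stability analysis for localized solutions in PDEs and nonlocal equations on $\R^m$. arXiv:2505.03091, 2025.
\bibitem{CLN} M. Cadiot, J.-P. Lessard, and J.-C. Nave. Stationary non-radial localized patterns in the planar Swift-Hohenberg PDE: constructive proofs of existence. \emph{J. Differential Equations}, 414:555--608, 2025.
\bibitem{dPF} M. del Pino and P. L. Felmer. Local mountain passes for semilinear elliptic problems in unbounded domains. \emph{Calc. Var. Partial Differential Equations}, 4, 1996.
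\bibitem{HBL1} D. J. Hill, J. J. Bramburger, and D. J. B. Lloyd. Approximate localised dihedral patterns near a Turing instability. \emph{Nonlinearity}, 36, 2023.
\bibitem{HBL2} D. J. Hill, J. J. Bramburger, and D. J. B. Lloyd. Dihedral rings of patterns emerging from a Turing bifurcation. \emph{Nonlinearity}, 37, 2024.
\bibitem{HL} D. J. Hill and D. J. B. Lloyd. Radial amplitude equations for fully localized planar patterns. \emph{SIAM J. Appl. Math.}, 84, 2024.
\bibitem{HLT} D. J. Hill, D. J. B. Lloyd, and M. R. Turner. Global bifurcation of localised 2D patterns emerging from spatial heterogeneity. arXiv:2510.02867, 2025.
\bibitem{Hoyle} R. Hoyle. \emph{Pattern Formation: An Introduction to Methods}. Cambridge University Press, 2006.
\bibitem{LW} E. Lenzmann and T. Weth. Symmetry breaking for ground states of biharmonic NLS via Fourier extension estimates. arXiv:2110.10782, 2021.
\bibitem{Lions} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1, 1984.
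\bibitem{LS} D. J. B. Lloyd and B. Sandstede. Localized radial solutions of the Swift-Hohenberg equation. \emph{Nonlinearity}, 22:485--524, 2009.
\bibitem{LSAC} D. J. B. Lloyd, B. Sandstede, D. Avitabile, and A. R. Champneys. Localized hexagon patterns of the planar Swift-Hohenberg equation. \emph{SIAM J. Appl. Dyn. Syst.}, 7:1049--1100, 2008.
\bibitem{Mann} H. B. Mann. On linear relations between roots of unity. \emph{Mathematika}, 12:107--117, 1965.
\bibitem{MS} S. G. McCalla and B. Sandstede. Spots in the Swift-Hohenberg equation. \emph{SIAM J. Appl. Dyn. Syst.}, 12, 2013.
\bibitem{XWX} K. Xie, J. Wu, and X. Xie. Growth and coexistence of localized hexagonal patches in the planar Swift-Hohenberg equation. arXiv:2612.04282, 2026.
\bibitem{ZM} S. Zelik and A. Mielke. Multi-pulse evolution and space-time chaos in dissipative systems. \emph{Mem. Amer. Math. Soc.}, 198, 2009.
\end{thebibliography}

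\end{document}
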